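# Randomized Survival Probabilities with Estimated Parameters: Uniformity, Optimal Rate, and Limits of Exactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wu and Feng proved that randomized survival probabilities (RSPs) are uniform when computed with the true parameters of a censored regression. We remove the requirement that the parameters be known. If the RSPs are evaluated at a suitably randomized estimate, the whole residual vector converges in total variation to independent uniforms in any regular parametric model. All residual tests are then calibrated at once. For Weibull, log-normal and log-logistic regression the distance is $O(n^{-1/4})$ under arbitrary independent censoring. For Cox regression we define RSPs that are exactly uniform when only the baseline hazard is unknown, and within $O(n^{-1/4})$ of uniform when the coefficients are unknown too. Two converses mark the limits of these results. With one unknown coefficient of a continuous covariate and unknown censoring, an exactly uniform residual must be independent of the data. Moreover, no choice of estimator improves the exponent $1/4$, even in the exponential model.

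**Keywords:** goodness-of-fit, residual diagnostics, Cox model, total variation, completeness

## 1. Introduction

Residual diagnostics compare the residuals of a fitted model with the distribution they would have if the model were correct. For censored regression, Li, Wu and Feng [1] obtained such a reference distribution by randomization. Their theorem states that, under independent censoring, the RSPs computed from the true survival function are uniform on $(0,1)$. In practice this function is estimated from the data being checked, and the theorem does not apply. The effect can be large. In the simulations of [1], the Kolmogorov–Smirnov test at level 5% rejected the true model between 0% and about 3% of the time.

This paper extends the theorem to fitted models. We measure the error by the total variation distance between the residual vector and $n$ independent uniforms, because this distance controls every test and every plot. We show that it tends to zero in regular parametric models (Theorem 1) and is $O(n^{-1/4})$ in the three regression models used in [1] (Theorem 2). For Cox regression, the unknown baseline hazard costs nothing and the unknown coefficients cost $O(n^{-1/4})$ (Theorem 3). The ideal statement would be exact uniformity with all parameters unknown. We prove that this is impossible for any informative residual (Theorem 4), and that $n^{-1/4}$ is the best general rate for parametric RSPs (Theorem 5).

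Section 2 reviews earlier work. Section 3 treats parametric models and Section 4 treats Cox regression. Section 5 proves the converses, and Section 6 concludes.

## 2. Review of Existing Methods for Residuals with Estimated Parameters

Let $T_i^*$ be a failure time, $C_i$ a censoring time and $x_i$ a covariate vector. We observe $x_i$, $T_i=\min(T_i^*,C_i)$ and $d_i=I(T_i^*<C_i)$, and write $D$ for the data. We call $\mathcal X=(x_i,C_i)_{i\le n}$ the **design**. Given $\mathcal X$, the model says that the $T_i^*$ are independent with continuous survival functions $S_\theta(\cdot\mid x_i)$, $\theta\in\mathbb R^p$. The RSPs of [1], which are related to the quantile residuals of Dunn and Smyth [2], are
$$
R_i(\theta)=S_\theta(T_i\mid x_i)\,U_i^{1-d_i},\qquad i=1,\dots,n, \tag{1}
$$
where the $U_i$ are independent uniforms. By the theorem of [1], when $\theta$ is true, $R(\theta)$ has the uniform law $\mu$ on $(0,1)^n$ given $\mathcal X$. Later work applied these residuals to frailty models and used cross-validation to reduce the effect of estimation [3].

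Estimation changes the limit of the residual empirical process [4]. For uncensored data with suitable sufficient statistics, exact remedies exist: Durbin's random substitution [5] and the conditional probability integral transform [6].

Evaluating residuals at one posterior draw is due to Johnson [7], who derived the limit of a chi-squared statistic; see [8] for censored data. Gosselin [9] and Zhang [10] studied the asymptotic uniformity of p-values computed at such a draw for general discrepancies. These papers are the closest precedents for Theorem 1, and the idea of randomizing the estimate belongs to this literature. Exact uniformity holds when the true parameter is itself drawn from the prior [11, 12]. Approximate co-sufficient sampling [13, 14] gives frequentist total variation guarantees for arbitrary statistics, but it does so by simulating new data sets.

For Cox regression, our construction uses the sequential description of the ranks behind the marginal likelihood [15]. It also uses a randomized baseline hazard of the kind found in fiducial inference [16, 17]. Completeness under censoring was studied in [18] for censoring at a fixed time or order statistic, where it fails in most parametric models.

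To our knowledge, these works contain neither a total variation rate for the fitted residual vector at a fixed true parameter, nor the finite-sample and converse results below.

## 3. Randomized Survival Probabilities with Estimated Parameters

### 3.1 Definition of Fitted RSPs

Let $\hat\theta$ be the maximum likelihood estimator and $\hat{\mathcal I}$ the observed information. Draw a standard normal vector $\xi$ independently of everything else, and put
$$
\theta^*=\hat\theta+\hat{\mathcal I}^{-1/2}\xi . \tag{2}
$$
If this is undefined or outside the parameter space, give $\theta^*$ any fixed admissible value. The **fitted RSPs** are $R(\theta^*)$. They need no knowledge of the censoring distribution. For a residual vector $R$, define
$$
\delta(R)=\sup_A\,\lvert P(R\in A\mid\mathcal X)-\mu(A)\rvert .
$$
Throughout, $\theta_0$ is the true parameter and $\theta_h=\theta_0+h/\sqrt n$. For a positive definite matrix $J$, we write $\varphi$ for the $N(0,J^{-1})$ density. We will use the identity
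$$
\varphi(v)\exp(-h^\top Jv-h^\top Jh/2)=\varphi(h+v). \tag{3}
$$

### 3.2 Illustration of the Effect of Estimation

Suppose the $T_i$ are uncensored exponentials with unknown rate. Then $-\sum_i\log R_i(\hat\theta)=n$, so $\delta\{R(\hat\theta)\}=1$ for every $n$. Now take the rate to be $\Gamma/\sum_jT_j$, with $\Gamma$ an independent Gamma$(n,1)$ variable. The values $-\log R_i=\Gamma T_i/\sum_jT_j$ are then exactly independent standard exponentials. This is Durbin's substitution: the noise restores the variation that fitting removed. The example depends on scale invariance, which censoring destroys.

### 3.3 Proof of the Asymptotic Uniformity

**Theorem 1.** *Let $(x_i,C_i,T_i^*)$ be i.i.d., with the law of $(x,C)$ free of $\theta$. Suppose the law of $O=(x,C,T,d)$ is differentiable in quadratic mean at an interior point $\theta_0$, with score $\dot\ell$ and nonsingular information $J$. Put $Z_n=n^{-1/2}\sum_i\dot\ell(O_i)$. Let $\theta^*$ be any randomized estimator such that, under $\theta_0$,*
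$$
d_{TV}\big\{\mathcal L(\sqrt n(\theta^*-\theta_0)\mid D),\ N(J^{-1}Z_n,J^{-1})\big\}\to0\quad\text{in probability}. \tag{4}
$$

*(a) Under $\theta_0$, $\mathbb E\,\delta\{R(\theta^*)\}\to0$.*

*(b) Let $P$ be the law of $O$ at $\theta_0$. Suppose the observations instead have $P$-density $1+g/\sqrt n$, where $g$ is bounded, $P(g\mid x,C)=0$ and $P(g\dot\ell)=0$. Then the total variation distance between the laws of $(\mathcal X,R(\theta^*))$ and $(\mathcal X,R(\theta_0))$ tends to zero.*

Condition (4) holds for (2) when $\hat\theta$ is asymptotically efficient and $\hat{\mathcal I}/n\to J$. It holds for a posterior draw whenever the Bernstein–von Mises theorem applies. Part (b) says that, against local departures orthogonal to the model, every test has the power it would have with $\theta_0$ known.

All our upper bounds rest on the following inequality.

**Lemma 1.** *For $h$ in a set $B\subset\mathbb R^p$, let $P_h$ be a law for $D$, and let $R_h$ be a randomized statistic with law $\mu$ under $P_h$. Let $D\sim Q$. Given $D$, draw $h^*$ from a law that is at least $q(h\mid D)\,dh$ on $B$, and compute $R^*=R_{h^*}$ with fresh randomization. Let $L_h$ be the $P_h$-density of the absolutely continuous part of $Q$. If $\rho(h,r)$ is a probability density with respect to $dh\,\mu(dr)$ with $r$-marginal $\nu$, then*
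$$
d_{TV}\{\mathcal L(R^*),\nu\}\le\int_{B^c}\!\int\rho\,d\mu\,dh+\int_B\mathbb E_h\{\rho(h,R_h)-q(h\mid D)L_h\}_+\,dh .
$$

*Proof.* For every event $A$,
$$
P(R^*\in A)\ge\int_B\mathbb E_h\{q(h\mid D)L_h\,I(R_h\in A)\}\,dh,
\qquad
\nu(A)=\int\!\!\int_A\rho\,d\mu\,dh .
$$
Subtract, using $R_h\sim\mu$ under $P_h$, and take the supremum over $A$. ∎

*Proof of Theorem 1.* Part (a) is the case $g=0$ of (b). Let $P_h$ be the law of the sample at $\theta_h$, and $Q$ its law in (b). Quadratic mean differentiability gives
$$
\log(dP_h/dP_0)=h^\top Z_n-h^\top Jh/2+o_P(1)
$$
for fixed $h$, and $P_h$ and $P_0$ are mutually contiguous [19, Chapters 6 and 7]. The law $Q$ is also contiguous to $P_0$. By (4), we may therefore assume $q(h\mid D)=\varphi(h-J^{-1}Z_n)$. In this proof we append the design to the residual vector and its law to $\mu$.

*Step 1: the score is nearly a function of the residuals.* Record an observation as $O=(x,C,Y)$, where $Y=T$ if $d=1$ and $Y=\infty$ otherwise. Let $G_\theta(x,C,r)$ be the upper $r$-quantile of $Y$ given $(x,C)$. Under $P_h$, with $R_i=R_i(\theta_h)$, we have $Y_i=G_{\theta_h}(x_i,C_i,R_i)$ almost surely. Put
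$$
O_i^\circ=(x_i,C_i,G_{\theta_0}(x_i,C_i,R_i)).
$$
These are i.i.d. with law $P$. We claim that, for fixed $h$ and centred $f\in L^2(P)$,
$$
n^{-1/2}\sum_i\{f(O_i)-f(O_i^\circ)\}\to P(f\dot\ell^\top)h\quad\text{in }P_h\text{-probability}. \tag{5}
$$

The law of $O$ is continuous in total variation at $\theta_0$. Hence every subsequence has a further subsequence along which the conditional laws of $Y$ converge for almost every $(x,C)$. Their quantiles then converge in $[0,\infty]$ for almost every $r$. For bounded continuous $f$, the variance of the left side of (5) therefore tends to zero. Its mean tends to $P(f\dot\ell^\top)h$ by quadratic mean differentiability.

For general $f$, approximate in $L^2(P)$ by centred bounded continuous functions. The approximation error is small in the sum over $O_i^\circ$ by Chebyshev's inequality. It is small in the sum over $O_i$ by Chebyshev's inequality under $P_0$ and contiguity. This proves (5).

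*Step 2: application of Lemma 1.* Let $\nu$ be the law of $(\mathcal X,R(\theta_0))$ under $Q$. Define the following functions of the design and residuals:
$$
z=n^{-1/2}\sum_i\dot\ell(O_i^\circ),\qquad
\frac{d\nu}{d\mu}=\prod_i\Big\{1+\frac{g(O_i^\circ)}{\sqrt n}\Big\},\qquad
\rho=\varphi(h+J^{-1}z)\frac{d\nu}{d\mu}.
$$
Under $P_h$, (5) with $f=\dot\ell$ gives $Z_n=z+Jh+o_P(1)$. Hence
$$
q=\varphi(J^{-1}z)e^{o_P(1)},\qquad
\log(dP_0/dP_h)=-h^\top z-h^\top Jh/2+o_P(1).
$$
Taking $f=g$ in (5) and expanding the logarithms gives $dQ/dP_0=(d\nu/d\mu)e^{o_P(1)}$. By (3), $qL_h/\rho\to1$ in probability.

Since $\int(d\nu/d\mu)^2d\mu\le\exp(Pg^2)$, the variables $\rho$ are bounded in $L^2$, uniformly in $h$. With $B=\{\lvert h\rvert\le M\}$, the second term of Lemma 1 thus tends to zero by dominated convergence. The first term is uniformly small for large $M$, because $z$ is tight under $\nu$. ∎

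### 3.4 Proof of the Rate for Accelerated Failure Time Models

Consider the model $\gamma\log T_i^*=b^\top x_i+\epsilon_i$, with $\theta=(\gamma,b)$ and $\gamma>0$. The error has density $f_0$ and survival function $S_0$, and is extreme-value, normal or logistic. From now on we condition on the design.

**Theorem 2.** *Suppose $\lvert x_i\rvert\le K$, $\lvert\theta_0\rvert\le K$ and $\gamma_0\ge1/K$. Suppose the Fisher information $nJ$ of the censored sample has smallest eigenvalue at least $n/K$. Then, for arbitrary $C_i\in(0,\infty]$, the estimator (2) satisfies*
$$
\delta\{R(\theta^*)\}\le K'n^{-1/4},
$$
*where $K'$ depends only on $K$ and $p$. The same holds when $\gamma$ is known.*

We write $\lesssim$ for inequality up to such constants. We may assume that $n$ is large. The next lemma will also serve for Cox regression.

**Lemma 2.** *In Lemma 1 take $B=\{\lvert h\rvert\le n^{1/8}\}$ and $Q=P_0$. Let $l(u)$ be a concave, twice continuously differentiable function determined by $D$, and put $H=-\nabla^2l$. Let $h^*=\hat h+H(\hat h)^{-1/2}\xi$, where $\hat h$ maximizes $l$.*

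*Let $J$ have eigenvalues in $[1/K,K]$, and let $z(r)$ satisfy $\int\lvert z\rvert^kd\mu\le K_k$ for all $k$. Suppose that for each $h\in B$ there is a variable $\zeta_h>0$ with*
$$
\mathbb E_h\min(1,\zeta_h^2)\le K(1+\lvert h\rvert)^Kn^{-1/2}
$$
*such that, $P_h$-almost surely, with $z=z(R_h)$:*

*(i) $\lvert\nabla l(h)-z\rvert\le\zeta_h$;*

*(ii) $\lVert H(u)-J\rVert\le\zeta_h(1+\lvert u-h\rvert)$ whenever $\lvert u-h\rvert\le n^{1/8}$;*

*(iii) $\lvert\log L_h+h^\top z+h^\top Jh/2\rvert\le\zeta_h$.*

*Then $d_{TV}\{\mathcal L(R^*),\mu\}\lesssim n^{-1/4}$, with a constant depending only on $p$, $K$ and the $K_k$.*

*Proof.* Put $v=J^{-1}z$, $a=1+\lvert v\rvert$ and $\rho=\varphi(h+v)$. Suppose first that $2a\le n^{1/8}$ and that $\zeta_ha^3$ is below a small constant. By (i) and (ii),
$$
\lvert\nabla l(u)+J(u-h-v)\rvert\le7\zeta_ha^2\qquad\text{for }\lvert u-h\rvert\le2a .
$$
The gradient therefore points inward on the sphere with centre $h+v$ and radius $8K\zeta_ha^2$. By concavity, $\hat h$ lies inside this sphere. Also $H(\hat h)=J+O(\zeta_ha)$, so $\hat h$ is unique.

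It follows that $\log q(h\mid D)=\log\varphi(v)+O(\zeta_ha^3)$. By (iii) and (3), $qL_h=\rho\exp\{O(\zeta_ha^3)\}$. Hence, in all cases,
$$
(\rho-qL_h)_+\lesssim\rho\,a^3\min(1,\zeta_h)+\rho\,I(2a>n^{1/8}).
$$
By Chebyshev's inequality, the last term and the first term of Lemma 1 each contribute $O(n^{-1/4})$.

For every $k$ we have $\rho\lesssim a^k(1+\lvert h\rvert)^{-k}$. The Cauchy–Schwarz inequality then gives
$$
\mathbb E_h\{\rho\,a^3\min(1,\zeta_h)\}\lesssim(1+\lvert h\rvert)^{K/2-k}n^{-1/4}.
$$
This is integrable in $h$ when $k>p+K/2$. ∎

*Proof of Theorem 2.* Let $P_h$ be the law at $\theta_h$, let $R_h=R(\theta_h)$, and let $l(u)=\sum_i\ell_i(\theta_u)$. Here
$$
\ell_i(\theta)=d_i\{\log\gamma+\log f_0(y_i)\}+(1-d_i)\log S_0(y_i),\qquad y_i=\gamma\log T_i-b^\top x_i .
$$
This function is concave. Under $P_h$, the variables $\epsilon_i=S_0^{-1}(R_i)$ are i.i.d. with density $f_0$, and they generate the data through the model equation at $\theta_h$. In particular, $d_i=I\{\epsilon_i<\kappa_i(\theta_h)\}$, where $\kappa_i(\theta)=\gamma\log C_i-b^\top x_i$.

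Put $F(t)=(1+\lvert t\rvert)^3$, multiplied by $1+e^{2t}$ in the extreme-value case. In a small fixed neighbourhood of $\theta_0$, the first three derivatives of $\ell_i$ are $O\{F(\epsilon_i)\}$. To check this, use three facts:

- $1+\lvert\log T_i\rvert\lesssim1+\lvert y_i\rvert$;
- $y_i\le(\gamma/\gamma_h)\epsilon_i+O(1)$, with equality for uncensored observations;
- the derivatives of $\log S_0$ decay at least exponentially at $-\infty$.

The variable $F(\epsilon_i)$ has all moments, and $(1+\lvert t\rvert)F(t)^2f_0(t)$ is bounded.

Let $s_i(\theta,\epsilon)$ be the score at $\theta$ of the observation generated from $\epsilon$ at $\theta$. It has mean zero. If $\epsilon$ is not between $\kappa_i(\theta_0)$ and $\kappa_i(\theta_h)$, the censoring status is constant on the segment from $\theta_0$ to $\theta_h$. Differentiation along the segment then gives
$$
\lvert s_i(\theta_h,\epsilon)-s_i(\theta_0,\epsilon)\rvert\lesssim F(\epsilon)\lvert h\rvert/\sqrt n .
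$$
The excluded interval is empty if $C_i=\infty$. Otherwise its length is $O\{(1+\lvert\log C_i\rvert)\lvert h\rvert/\sqrt n\}$, and $1+\lvert\log C_i\rvert\lesssim1+\lvert t\rvert$ at each of its points $t$. The integral of $F^2f_0$ over it is thus $O(\lvert h\rvert/\sqrt n)$. Therefore
$$
\mathbb E\lvert s_i(\theta_h,\epsilon_i)-s_i(\theta_0,\epsilon_i)\rvert^2\lesssim\lvert h\rvert/\sqrt n . \tag{6}
$$

Take $z=n^{-1/2}\sum_is_i(\theta_0,\epsilon_i)$, whose moments are bounded by Rosenthal's inequality. By (6) and independence, $\mathbb E_h\lvert\nabla l(h)-z\rvert^2\lesssim\lvert h\rvert/\sqrt n$. The entries of $H(h)$ have variance $O(1/n)$. The information identity and (6) therefore give $\mathbb E_h\lVert H(h)-J\rVert^2\lesssim(1+\lvert h\rvert)/\sqrt n$. Finally,
$$
\lVert H(u)-H(h)\rVert\lesssim\lvert u-h\rvert\,n^{-3/2}\sum_iF(\epsilon_i),\qquad
\log L_h=-h^\top\nabla l(h)-h^\top H(\bar u)h/2
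$$
for some $\bar u$ between $0$ and $h$. Lemma 2 applies with $\zeta_h$ a constant multiple of
$$
(1+\lvert h\rvert)^3\Big\{\lvert\nabla l(h)-z\rvert+\lVert H(h)-J\rVert+n^{-3/2}\sum_iF(\epsilon_i)\Big\}.\qquad∎
$$

### 3.5 Model Diagnostics Based on Fitted RSPs

Consider any test based on the design and the residuals that has size $\alpha$ for independent uniforms. Applied to fitted RSPs, its size is within $\delta$ of $\alpha$. This covers the Kolmogorov–Smirnov test, normality tests on $\Phi^{-1}(R_i)$, and analysis of variance across groups defined by covariates. Tests that also use the estimate, for example by grouping on fitted values, are not covered as stated.

Replicated p-values can be combined by the argument of Rüschendorf [20] and Meng [21]. Let $\bar p$ be the average of p-values $p_j$ from replicates of the randomization. Each satisfies $\mathbb E(\alpha-p_j)_+\le\alpha^2/2+\alpha\delta$. Convexity and Markov's inequality give
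$$
P(2\bar p\le\alpha)\le\alpha+2\delta
$$
for any number of replicates.

## 4. Randomized Survival Probabilities for Cox Regression

### 4.1 Definition of Cox RSPs

Let $T_i^*$ have cumulative hazard $e^{\beta^\top x_i}\Lambda_0(t)$, where $\Lambda_0$ is unknown, continuous and unbounded. Let $t_1<\dots<t_m$ be the observed failure times, with risk sets $A_k=\{i:T_i\ge t_k\}$. With independent standard exponentials $E_k$, define
$$
\Lambda^*_\beta(t)=\sum_{t_k\le t}\frac{E_k}{\sum_{j\in A_k}e^{\beta^\top x_j}},\qquad
R_i(\beta)=\exp\{-e^{\beta^\top x_i}\Lambda^*_\beta(T_i)\}\,U_i^{1-d_i}. \tag{7}
$$
Setting every $E_k=1$ would give the Breslow estimator. Define $\beta^*$ by (2), using the partial likelihood.

To state the information condition, put $w_i=e^{\beta_0^\top x_i}$ and $y_i(t)=P(T_i\ge t)$, and let
$$
M(t)=\sum_iw_iy_i(t),\qquad \bar x_0(t)=\frac{\sum_ix_iw_iy_i(t)}{M(t)},\qquad g_i=x_i-\bar x_0,
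$$
$$
J=\frac1n\sum_i\int g_ig_i^\top w_iy_i\,d\Lambda_0 .
$$
We set $\bar x_0=0$ where $M=0$.

**Theorem 3.** *Let $\Lambda_0$ and the censoring times be arbitrary.*

*(a) For every $n$, the residuals $R_i(\beta_0)$ are exactly independent and uniform.*

*(b) If $\lvert x_i\rvert\le K$, $\lvert\beta_0\rvert\le K$ and the smallest eigenvalue of $J$ is at least $1/K$, then $\delta\{R(\beta^*)\}\le K'n^{-1/4}$, where $K'$ depends only on $K$ and $p$.*

Part (b) does not require a positive fraction of subjects to remain at risk at the end of follow-up. Applying $\Lambda_0$ to all times almost surely preserves the failure order and the risk sets. We therefore assume $\Lambda_0(t)=t$ in both proofs.

### 4.2 Proof of the Exact Uniformity

Let $j_k$ be the subject failing at $t_k$, let $W_k=\sum_{j\in A_k}w_j$, and set $A_{m+1}=\emptyset$. The residuals use the data only through the rank sequence $(A_1,j_1,\dots,A_m,j_m)$.

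In the joint density of the first $k$ failure times and labels, $j_k$ enters only through the factor $w_{j_k}$. The set $A_k$ is determined by $t_k$ and the earlier labels. Hence, given the earlier ranks and a nonempty $A_k$, we have $j_k=j$ with probability $w_j/W_k$. Let $\pi_k$ be the conditional law of $A_k$ given the earlier ranks.

We now build a copy of the rank sequence. Take independent exponentials $\tau_i$ with rates $w_i$, and put $s_0=0$. At stage $k$:

1. Draw $A_k$ from $\pi_k$ using independent randomization. Subjects who have neither failed nor been dropped, and who are not in $A_k$, are *dropped* at time $s_{k-1}$.
2. Stop if $A_k$ is empty. Otherwise let $j_k$ be the member of $A_k$ with the smallest $\tau_i$, and put $s_k=\tau_{j_k}$.

Condition on everything up to the choice of $A_k$. By induction and lack of memory, the following variables are independent exponentials with rates $w_i$: the differences $\tau_i-s_{k-1}$ for $i\in A_k$, and the excesses of $\tau_i$ over the dropping times of the dropped subjects.

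Thus $j_k=j$ with probability $w_j/W_k$. Moreover, $E_k=W_k(s_k-s_{k-1})$ is standard exponential and independent of $j_k$ and the past. The rules for later ranks do not involve $E_k$.

The copied rank sequence therefore has the correct law. Given this sequence, the $E_k$ and the excesses multiplied by $w_i$ are independent standard exponentials. Identify the latter with the variables $-\log U_i$ of the censored subjects. Then (7) reads $-\log R_i=w_i\tau_i$ for every $i$, which proves (a). ∎

### 4.3 Proof of the Rate

We verify Lemma 2, with $l(u)$ the log partial likelihood at $\beta_u=\beta_0+u/\sqrt n$. Fix $\lvert h\rvert\le n^{1/8}$, and put $\eta=(1+\lvert h\rvert)/\sqrt n$ and $\tilde w_i=e^{\beta_h^\top x_i}$.

Under $P_h$, let the hazards be $\lambda_i(t)=w_i\exp\{h^\top g_i(t)/\sqrt n\}$. This is a Cox model with coefficient $\beta_h$ and baseline hazard $\omega(t)=\exp\{-h^\top\bar x_0(t)/\sqrt n\}$. By (a), $R_h=R(\beta_h)$ has law $\mu$ under $P_h$. The ratios $\lambda_i/w_i$ and $\tilde w_i/w_i$, and the function $\omega$, are $1+O(\eta)$. All expectations below are under $P_h$.

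Put $e_i=-\log R_i$ and $\tau_i=e_i/\tilde w_i$. With $\Lambda^*=\Lambda^*_{\beta_h}$, define
$$
Y_i(t)=I(t\le T_i),\qquad Y_i^\circ(t)=I\{t\le\min(\tau_i,C_i)\},\qquad Y_i^*(t)=I\{t\le\Lambda^*(T_i)\}.
$$
Each of the first two families is independent over $i$, with means $y_i(t)+O(\eta e^{-ct})$ for a constant $c>0$. Since $\sum_ig_iw_iy_i=0$, bounding the mean and standard deviation at each $t$ gives
$$
\mathbb E\int\Big\lvert\sum_ig_i\tilde w_iY_i\Big\rvert\,dt\lesssim n\eta,\qquad
\mathbb E\int\Big\lvert\sum_ig_i\tilde w_iY_i^\circ\Big\rvert\,dt\lesssim n\eta . \tag{8}
$$

*Step 1: likelihood expansions.* Let $W=\sum_i\tilde w_iY_i$, and let $\bar x$ be the $\tilde w$-weighted mean of the covariates at risk. Because the covariates are bounded,
$$
W\lvert\bar x-\bar x_0\rvert^2\lesssim W\lvert\bar x-\bar x_0\rvert=\Big\lvert\sum_ig_i\tilde w_iY_i\Big\rvert. \tag{9}
$$
Let $N_i$ count the observed failure of subject $i$, and put $dm_i=dN_i-Y_i\lambda_i\,dt$. Define
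$$
Z=n^{-1/2}\sum_i\int g_i\,dm_i,\qquad \hat J=n^{-1}\sum_i\int g_ig_i^\top Y_i\lambda_i\,dt .
$$
We have $\nabla l(h)=n^{-1/2}\sum_i\int(x_i-\bar x)\,dm_i$. The martingale isometry, (8) and (9) give $\mathbb E\lvert\nabla l(h)-Z\rvert^2\lesssim\eta$.

Next, $H(h)$ is $n^{-1}$ times the sum of the weighted risk-set covariances over the failure times. Its compensator is
$$
\hat J-n^{-1}\int W(\bar x-\bar x_0)(\bar x-\bar x_0)^\top\omega\,dt,
$$
and its martingale part has second moment $O(1/n)$. The matrix $\hat J$ is an average of independent terms and has mean $J+O(\eta)$. Consequently $\mathbb E\lVert H(h)-J\rVert+\mathbb E\lVert\hat J-J\rVert\lesssim\eta$. Bounded covariates also give $\lVert H(u)-H(h)\rVert\lesssim\lvert u-h\rvert/\sqrt n$.

Finally, with $a_i=h^\top g_i/\sqrt n$,
$$
\begin{aligned}
\log L_h&=-\sum_i\int a_i\,dm_i-\sum_i\int(e^{-a_i}-1+a_i)Y_i\lambda_i\,dt\\
&=-h^\top Z-h^\top\hat Jh/2+O\Big(\lvert h\rvert^3n^{-3/2}\sum_iT_i\Big).
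\end{aligned}
$$

*Step 2: comparison of the two time scales.* Checking censored and uncensored subjects separately gives
$$
\int\lvert Y_i^*-Y_i^\circ\rvert\,dt\le\lvert\Lambda^*(T_i)-T_i\rvert .
$$
Reveal $E_k$ at time $t_k$. While $W>0$, the process $\Lambda^*(t)-\int_0^t\omega$ is then a martingale with predictable variation $2\int_0^t\omega/W$. Stop it at the $j$th smallest observed time $T_{(j)}$. The risk sets at failures up to that time have distinct sizes, all at least $n-j+1$. The second moment of the stopped martingale is therefore
$$
2\,\mathbb E\sum_{t_k\le T_{(j)}}W(t_k)^{-2}\lesssim\sum_{r\ge n-j+1}r^{-2}\lesssim\frac1{n-j+1}.
$$
Sum the square roots over $j$, and use $\omega=1+O(\eta)$ and $\mathbb ET_i\lesssim1$. This yields
$$
\mathbb E\sum_i\int\lvert Y_i^*-Y_i^\circ\rvert\,dt\lesssim n\eta . \tag{10}
$$

*Step 3: the score as a function of the residuals.* The variables in this step depend only on the ranks and the randomization. We may therefore work in the copy of Section 4.2, built with rates $\tilde w_i$. Use the filtration generated by the independent randomization and the processes $I(\tau_i\le t)$. In it, $Y_i^*$ and $Y_i^\circ$ are predictable, and
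$$
\tilde m_i(t)=I(\tau_i\le t)-\tilde w_i\min(t,\tau_i)
$$
are orthogonal martingales. With $\bar x^*$ the weighted mean over $\{i:Y_i^*=1\}$,
$$
\nabla l(h)=n^{-1/2}\sum_i\int(x_i-\bar x^*)Y_i^*\,d\tilde m_i .
$$
Put $Z^\circ=n^{-1/2}\sum_i\int g_iY_i^\circ\,d\tilde m_i$. The two integrands differ by $g_i(Y_i^*-Y_i^\circ)-(\bar x^*-\bar x_0)Y_i^*$. Applying the isometry, (9) for $Y^*$, and then (8) and (10), we obtain
$$
\mathbb E\lvert\nabla l(h)-Z^\circ\rvert^2\lesssim\frac1n\,\mathbb E\int\Big\{\sum_i\lvert Y_i^*-Y_i^\circ\rvert+\Big\lvert\sum_ig_i\tilde w_iY_i^\circ\Big\rvert\Big\}dt\lesssim\eta .
$$

It remains to remove the dependence of $Z^\circ$ on $h$. Let $\psi_i(t)=g_i(t)I(t\le C_i)$ and $m_i^e(u)=I(e_i\le u)-\min(u,e_i)$. Then
$$
Z^\circ=n^{-1/2}\sum_i\int\psi_i(u/\tilde w_i)\,dm_i^e(u).
$$
Define $z$ by the same formula with $w_i$ in place of $\tilde w_i$. It is a function of the residuals that does not involve $h$. Its summands are independent, centred and $O(1+e_i)$, so all its moments are bounded. By the isometry,
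$$
\mathbb E\lvert Z^\circ-z\rvert^2=\frac1n\sum_i\int\lvert\psi_i(u/\tilde w_i)-\psi_i(u/w_i)\rvert^2e^{-u}\,du .
$$
Order the two arguments as $s\le s'$, so that $s'\le se^{K\eta}$. The range $s\le C_i<s'$ contributes $O(\eta)$. On the range $s'\le C_i$ we have $e^{-u}du\lesssim w_iy_i(s)\,ds$. There we use
$$
M(s)\lvert\bar x_0(s)-\bar x_0(s')\rvert=\Big\lvert\sum_jg_j(s')w_j\{y_j(s)-y_j(s')\}\Big\rvert\lesssim M(s)-M(se^{K\eta}).
$$
This range contributes at most a constant times
$$
n^{-1}\int\{M(s)-M(se^{K\eta})\}\,ds\le K\eta,
$$
because $\int M\le n$. Hence $\mathbb E\lvert Z^\circ-z\rvert^2\lesssim\eta$.

Take $\zeta_h$ to be a constant multiple of
$$
(1+\lvert h\rvert)^3\Big\{\lvert\nabla l(h)-z\rvert+\lvert Z-z\rvert+\lVert H(h)-J\rVert+\lVert\hat J-J\rVert+n^{-3/2}\sum_i(1+T_i)\Big\}.
$$
Conditions (i)–(iii) hold. Since $\min(1,t^2)\le\min(\lvert t\rvert,t^2)$, we have $\mathbb E\min(1,\zeta_h^2)\lesssim(1+\lvert h\rvert)^7n^{-1/2}$. Lemma 2 proves (b). ∎

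## 5. Limits on the Uniformity of Residuals

### 5.1 Proof That Exact Uniformity Is Unattainable

The theorem of [1] holds whatever the independent censoring mechanism. No informative residual retains this property once a regression coefficient is unknown.

**Theorem 4.** *Let $x_1,\dots,x_n$ be real numbers whose $2^n$ subset sums are distinct. Let the $T_i^*$ and $C_i$ be independent exponentials with rates $e^{\beta x_i}$ and $\nu_i$, respectively. Suppose a randomized statistic $R$ has the same law for all $\beta$ in a nondegenerate interval and all $\nu\in(0,\infty)^n$. Then $R$ is independent of the data.*

*Proof.* Fix an event $B$ and put $\psi(D)=P(R\in B\mid D)-P(R\in B)$. For $A\subset\{1,\dots,n\}$, let $\psi_A(t)$ be its value when the observed times are $t$ and the uncensored set is $A$. Let $\hat\psi_A(s)=\int\psi_A(t)e^{-s^\top t}dt$. With $w_i=e^{\beta x_i}$ and $s=w+\nu$, the hypothesis says
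$$
0=\mathbb E\psi=\sum_A\hat\psi_A(s)\prod_{i\in A}w_i\prod_{i\notin A}(s_i-w_i).
$$
Restrict $\beta$ to a bounded subinterval, and fix $s$ with all coordinates large. The right side is a polynomial in $w$ of degree at most one in each variable.

On the curve $w_i=e^{\beta x_i}$, its monomials are exponentials in $\beta$ with distinct exponents, and so are linearly independent. The polynomial therefore vanishes identically. Substituting $w_i=s_iI(i\in A)$ gives $\hat\psi_A(s)=0$. Uniqueness of Laplace transforms gives $\psi=0$ almost everywhere. ∎

The subset sums are almost surely distinct for a continuous covariate. The Weibull and Cox models contain exponential regression, so the conclusion applies to both. A test of exact size $\alpha$ under all independent censoring mechanisms has power $\alpha$ against every alternative under which the observed times have a density. In particular, the known coefficient in Theorem 3(a) cannot be dispensed with.

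### 5.2 Proof That the Rate Is Optimal

The next model is covered by Theorem 2, with $\gamma=1$ known and $x_i=1$.

**Theorem 5.** *Let the $T_i^*$ be exponential with rate $\theta$, and let every $C_i=1$. For each $\theta_0>0$ there is $c>0$ such that, for all large $n$ and every positive randomized estimator $\theta^*$ independent of the $U_i$,*
$$
\max_{\theta\in\{\theta_0,\ \theta_0+n^{-1/2}\}}\delta_\theta\{R(\theta^*)\}\ge c\,n^{-1/4}.
$$
*Here $\delta_\theta$ is the distance when the true rate is $\theta$.*

*Proof.* We prove the following claim. If $\theta=\theta_n\to\theta_0$ and $\delta_n=\delta_\theta\{R(\theta^*)\}=o(n^{-1/4})$ along a subsequence, then
$$
h:=\sqrt n\log(\theta^*/\theta)\to0\quad\text{in probability under }\theta
$$
along that subsequence. If the theorem failed, the claim would apply to both $\theta_0$ and $\theta_0+n^{-1/2}$ for one sequence of estimators. This contradicts the contiguity of the two laws.

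*Step 1: normalization.* Put $e_i=-\log R_i(\theta^*)$ and $e_i^\circ=-\log R_i(\theta)$, using the same $U_i$. The $e_i^\circ$ are independent standard exponentials. Let $\kappa=\theta_0/2$ and $k=\lfloor(1-e^{-\kappa})n\rfloor$. Using the $k$th order statistics, define
$$
a=\sqrt n\log(e^\circ_{(k)}/\kappa),\qquad b=\sqrt n\log(e_{(k)}/\kappa).
$$
The variable $a$ has bounded moments and a limit law $N(0,\sigma^2)$. The law of $b$ is within $\delta_n$ of the law of $a$.

The event $T_{(k)}<1$ fails with exponentially small probability, and on it $b=a+h$. Hence the event
$$
B_n=\{T_{(k)}<1,\ \lvert a\rvert\le n^{1/8},\ \lvert h\rvert\le n^{1/8}\}
$$
satisfies $P(B_n^c)=o(n^{-1/4})$. Also,
$$
\mathbb E(h^2;B_n)\lesssim\mathbb Ea^2+\mathbb E\min(b^2,4n^{1/4})\lesssim1+n^{1/4}\delta_n=O(1).
$$

*Step 2: a statistic that detects the censoring threshold.* For smooth compactly supported $G$, define
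$$
V(e)=n^{-1/4}\sum_iG'\Big(\sqrt n\log\frac{\kappa\,e_i}{\theta\,e_{(k)}}\Big).
$$
The sequence $V(e^\circ)$ is tight. Indeed, for large $n$ only values above $e^\circ_{(k)}$ contribute, and given $e^\circ_{(k)}$ these are i.i.d. shifted exponentials. On the support of $G$, the argument of $G'$ has a conditional density that is $O(n^{-1/2})$ and constant up to $O(n^{-1})$. Since $\int G'=0$, each term of the sum has mean $O(n^{-1})$ and variance $O(n^{-1/2})$.

On $B_n$, the uncensored terms of $V(e)$ and $V(e^\circ)$ coincide. For a censored subject, with $E_i=-\log U_i$, the argument of $G'$ is
$$
-a+\sqrt n\log(1+E_i/\vartheta),
$$
where $\vartheta=\theta^*$ in $V(e)$ and $\vartheta=\theta$ in $V(e^\circ)$.

Fix $t\ne0$. Given $(D,\theta^*)$, the characteristic function at $t$ of one censored contribution to $V$ is
$$
\chi(\vartheta)=1+n^{-1/2}\int_0^\infty\big\{e^{\mathrm itn^{-1/4}G'(v-a)}-1\big\}\,p_\vartheta(v/\sqrt n)\,dv,
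$$
where $p_\vartheta(y)=\vartheta\exp\{y-\vartheta(e^y-1)\}$. On $B_n$, only $y=O(n^{-3/8})$ matters. In that range,
$$
p_{\theta^*}(y)-p_\theta(y)=\theta hn^{-1/2}\{1+O(n^{-3/8})\}.
$$
It follows that $\chi(\theta)=1+O(n^{-3/4})$ and
$$
\chi(\theta^*)-\chi(\theta)=-\mathrm it\,\theta\,h\,G(-a)\,n^{-5/4}+O(\lvert h\rvert n^{-3/2}).
$$
If $N$ is the number of censored subjects, then
$$
\{\chi(\theta^*)/\chi(\theta)\}^N=1-\mathrm it\,n^{-1/4}(N/n)\,\theta\,h\,G(-a)+O\{(1+h^2)n^{-1/2}\}.
$$
Taking expectations gives
$$
\mathbb Ee^{\mathrm itV(e)}-\mathbb Ee^{\mathrm itV(e^\circ)}
=-\mathrm it\,\theta\,n^{-1/4}\,\mathbb E\big\{e^{\mathrm itV(e^\circ)}(N/n)\,h\,G(-a);B_n\big\}+o(n^{-1/4}).
$$

*Step 3: conclusion.* The left side has modulus at most $2\delta_n$, and $N/n\to e^{-\theta_0}$ in probability. Therefore
$$
\mathbb E\{e^{\mathrm itV(e^\circ)}hG(-a);B_n\}\to0\qquad\text{for every }t\ne0 .
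$$
Now let $t\to0$. Tightness of $V(e^\circ)$ and the bound on $\mathbb E(h^2;B_n)$ give $\mathbb E\{hG(-a);B_n\}\to0$.

Since $G$ is arbitrary, every weak limit $(a_\infty,h_\infty)$ of $(a,h)$ satisfies $\mathbb E(h_\infty\mid a_\infty)=0$. But $a_\infty$ and $a_\infty+h_\infty$ both have variance $\sigma^2$. Hence $h_\infty=0$, which proves the claim. ∎

## 6. Conclusions and Discussions

The uniformity of RSPs survives estimation if one normal draw is added to the estimate. The residual vector is then close in total variation to independent uniforms, so the uniform reference distribution can be used without test-specific corrections. In Cox regression, exponential weights in the Breslow estimator remove the effect of the baseline hazard exactly. The error caused by an unknown regression coefficient cannot in general be removed. For parametric RSPs its worst-case order is $n^{-1/4}$.

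Several questions remain open. The lower bound is proved for the exponential model with a common censoring time. We have not shown that $n^{-1/4}$ is sharp for the Cox residuals (7), and it may not be sharp after averaging over a smooth censoring distribution. Our upper bounds keep the number of parameters fixed, and their constants are not explicit. Finally, the bounds concern the least favourable test, so standard diagnostics may be calibrated more accurately. We have not studied this numerically.
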